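\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short construction of Dirac pseudomodes]{A short construction of pseudomodes for non-self-adjoint Dirac operators}
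\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Krej\v{c}i\v{r}\'{i}k and Nguyen Duc on large-energy pseudomodes of one-dimensional Dirac operators with complex matrix-valued potentials are given a short proof. The equation is kept as a first-order system, and the WKB expansion is replaced by a one-step recursion for the error in a Riccati equation. A single pointwise estimate then covers real and complex pseudoeigenvalues, under the original hypotheses and with the original or better rates. For real pseudoeigenvalues, mere decay without a rate follows from the Riemann--Lebesgue lemma and requires no derivative of the potential.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations}
The resolvent of a non-self-adjoint operator~$H$ can be large far away from the spectrum. The usual way to detect this at a point~$\lambda$ is to exhibit a \emph{pseudomode}, that is, a vector~$\Psi$ for which $\|(H-\lambda)\Psi\|$ is much smaller than~$\|\Psi\|$. For semiclassical Schr\"odinger operators such vectors were built by Davies~\cite{Da99}; for semiclassical systems see Dencker~\cite{De08}.

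Krej\v{c}i\v{r}\'{i}k and Siegl~\cite{KS19} devised a WKB construction in which the large parameter is~$\lambda$ itself. It was adapted to the damped wave equation in~\cite{AS20}, to biharmonic operators in~\cite{N23}, and to Dirac operators by Krej\v{c}i\v{r}\'{i}k and Nguyen Duc~\cite{KN}. Later papers find the exact asymptotics of the Dirac resolvent for an imaginary step~\cite{BKN25} and, near the imaginary axis, for a class of unbounded imaginary potentials~\cite{ANS26}. The latter work shows that the pseudospectral region of~\cite{KN} is optimal for that class. For the general theorems of~\cite{KN}, we know of no proof other than the original one. The aim of this paper is to give a simpler one.

\subsection{The model and main results}
Let $m\geq0$ and let $V=(V_{ij})_{i,j=1}^2$ have complex-valued entries in $L^2_{\mathrm{loc}}(\R)$. We consider
\[
 H_V:=-i\sigma_1\frac{\dd}{\dd x}+m\sigma_3+V,\qquad
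 \sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 \sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
on the maximal domain $\Dom(H_V):=\{\Psi\in L^2(\R)^2: H_V\Psi\in L^2(\R)^2\}$, and we put
\[
 F(x):=\int_0^x\Im(V_{11}+V_{22})(y)\,\dd y,\qquad \cU:=\Im(V_{12}+V_{21}).
\]

The main theorems of~\cite{KN} bound the quotient $\|(H_V-\lambda)\Psi_\lambda\|/\|\Psi_\lambda\|$ for a family of pseudomodes~$\Psi_\lambda$, at a rate which improves with the regularity of~$V$. Theorem~\ref{Thm real} below gives the bounds of \cite[Thms.~3.10 and~3.11]{KN} for real~$\lambda$, and Theorem~\ref{Thm complex} gives that of \cite[Thm.~4.2]{KN} for complex~$\lambda$. Our pseudomodes are explicit and live on the same intervals as those of~\cite{KN}, but they are different functions. For completeness, Appendix~\ref{App} transfers the bounds to the original ones.

The qualitative part of the result for real~$\lambda$ can be stated at once, and in greater generality.

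\begin{theorem}\label{Thm soft}
Assume that $\rho(x):=\exp\big(\frac12\int_0^x\cU(y)\,\dd y-\frac12F(x)\big)$ belongs to $L^2(\R)$. Then there are compactly supported $\Psi_\lambda\in\Dom(H_V)\setminus\{0\}$ such that
\begin{equation}\label{Eq soft}
 \frac{\|(H_V-\lambda)\Psi_\lambda\|}{\|\Psi_\lambda\|}=o(1)\qquad\text{as }\lambda\to\pm\infty.
\end{equation}
\end{theorem}

The function~$\rho$ decays exponentially under Assumption~\ref{Ass real} below. It also does so if $V_{11}=V_{22}=v$, $V_{12}=V_{21}=0$ and $\limsup_{x\to-\infty}\Im v(x)<0<\liminf_{x\to+\infty}\Im v(x)$. Hence \cite[Thm.~1.1]{KN} holds without any of its hypotheses on the derivatives of~$v$.

\subsection{Comparison between WKB and Riccati pseudomodes}
In~\cite{KN} one component of the spinor is eliminated and the resulting second-order equation is solved by a WKB series. The present argument is shorter for the following reasons.
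\begin{enumerate}[a)]
\item There is no hierarchy of transport equations. Each error is obtained from the previous one by~\eqref{Eq error}, so one short induction bounds it. The structure lemmata \cite[Lems.~2.5 and~2.6]{KN}, whose proofs follow the appendix of~\cite{KS19}, are not needed, and neither is Fa\`a di Bruno's formula.
\item The cut-off multiplies the whole spinor. Its commutator with~$H_V$ is $-i\xi'\sigma_1$, which contains neither the potential nor the phase.
\item Derivatives of~$V$ are handled only once, on the way to Proposition~\ref{Prop}. Positive, negative and complex~$\lambda$ then differ only in the estimate of one exponential.
\end{enumerate}

The tools are not new. Diagonalising a system and passing to a Riccati equation are classical in asymptotic integration (for the former see, \emph{e.g.},~\cite{Ea89}). So is the use of the Riemann--Lebesgue lemma for Dirac systems at high energy. The iteration~\eqref{Eq iteration} is a variant of the defect correction which Agocs and Barnett \cite[Sec.~2.1]{AB24} use in place of the WKB series in the numerical solution of scalar equations. The hypotheses and the supports are taken from~\cite{KN}. So are two elementary observations, \cite[Lem.~3.5 and Rem.~4.1]{KN}, which we prove again in Lemmata~\ref{Lem k} and~\ref{Lem scales}.

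\subsection{Notations}
We write $a\lesssim b$ if $a\leq Cb$ with~$C$ independent of~$x$ and~$\lambda$, and $a\approx b$ if $a\lesssim b\lesssim a$. The symbols $\cO$ and~$o$, when they refer to large~$\lambda$, are uniform in~$x$. The $L^2$-norm is $\|\cdot\|$. Pointwise relations are understood almost everywhere. Statements of~\cite{KN} are numbered as in its arXiv version.

\subsection{Structure of the paper}
Section~\ref{Sec construction} contains the proof of Theorem~\ref{Thm soft} and, independently of it, the general construction. Real pseudoeigenvalues are treated in Section~\ref{Sec real} and complex ones in Section~\ref{Sec complex}. Each of these two sections ends with an example.

\section{Riccati construction}\label{Sec construction}
Throughout the paper,
\[
 A:=\lambda-m-V_{11},\quad B:=\lambda+m-V_{22},\quad
 p:=\frac{V_{21}+V_{12}}2,\quad q:=\frac{V_{21}-V_{12}}2.
\]
Since $\sigma_1$ is unitary, we may replace $H_V-\lambda$ by the differential expression
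\begin{equation}\label{Eq L}
 L:=\sigma_1(H_V-\lambda)=-i\frac{\dd}{\dd x}+p+q\sigma_3-\begin{pmatrix}0&B\\A&0\end{pmatrix}.
\end{equation}
For a scalar function~$\xi$ it satisfies
\begin{equation}\label{Eq commutator}
 L(\xi\Phi)=\xi L\Phi-i\xi'\Phi.
\end{equation}

\subsection{Warming-up: decay without a rate}
\begin{proof}[Proof of Theorem~\ref{Thm soft}]
Let $\lambda\in\R$, $k_0:=(A+B)/2$ and $s:=(B-A)/2$; the function~$s$ does not depend on~$\lambda$. In the constant basis $e^0_\pm:=(1,\pm1)^T$,
\[
 L(ue^0_\pm)=\big(-iu'+(p\mp k_0)u\big)e^0_\pm+(q\mp s)u\,e^0_\mp.
\]
The first bracket vanishes for $u=w_\pm:=\exp\big(-i\int_0^x(p\mp k_0)\big)$. The moduli $|w_\pm|$ do not depend on~$\lambda$, and $|w_-|=\rho$. Put
\[
 \Phi:=w_-e^0_-+zw_+e^0_+,\qquad z(x):=-i\int_0^x(q+s)\frac{w_-}{w_+}\,\dd y,
\]
so that $L\Phi=(q-s)zw_+e^0_-$. The integrand in~$z$ is $e^{-2i\lambda y}$ times a locally integrable function independent of~$\lambda$. Hence~$z$ is locally bounded uniformly in~$\lambda$, and $z\to0$ pointwise as $\lambda\to\pm\infty$ by the Riemann--Lebesgue lemma.

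For a fixed non-zero $\xi\in C_0^\infty(\R)$ we have $\xi\Phi\in\Dom(H_V)$ and, by~\eqref{Eq commutator} and dominated convergence,
\[
 \lim_{\lambda\to\pm\infty}\frac{\|L(\xi\Phi)\|}{\|\xi\Phi\|}=\frac{\|\xi'\rho\|}{\|\xi\rho\|}.
\]
Take $\xi=\chi(\cdot/n)$ with $\chi\in C_0^\infty(\R)$ and $\chi(0)=1$. Since $\rho\in L^2(\R)$, the right-hand side tends to zero as $n\to\infty$. Thus the infimum of the quotient in~\eqref{Eq soft} over compactly supported functions tends to zero as $\lambda\to\pm\infty$. Choose~$\Psi_\lambda$ which attains it up to $1/|\lambda|$.
\end{proof}

\subsection{Reduction to a scalar equation}
To obtain rates, we use the eigenvectors of the last matrix in~\eqref{Eq L} in place of~$e^0_\pm$. Let $N\geq0$ be an integer, let~$J$ be a closed interval, possibly unbounded, and let $x_0\in J$. Assume that
\begin{equation}\label{Eq H0}
 A,B\in W^{N+1,\infty}_{\mathrm{loc}}(J),\quad q\in W^{N,\infty}_{\mathrm{loc}}(J),\quad p\in L^\infty_{\mathrm{loc}}(J),\qquad \Re A\,\Re B>0\ \text{ on }J.
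\end{equation}
Then $A/B\notin(-\infty,0]$, and with the principal root we define
\[
 t:=\Big(\frac AB\Big)^{1/4},\qquad k:=t^2B=\frac{A}{t^2},\qquad e_\pm:=\begin{pmatrix}1/t\\ \pm t\end{pmatrix}.
\]
The identities $\left(\begin{smallmatrix}0&B\\A&0\end{smallmatrix}\right)e_\pm=\pm ke_\pm$, $\sigma_3e_\pm=e_\mp$ and $e_\pm'=-(t'/t)e_\mp$ give
\[
 L(ue_\pm)=\big(-iu'+(p\mp k)u\big)e_\pm+\gamma u\,e_\mp,\qquad
 \gamma:=q+i\frac{t'}{t}=q+\frac i4\Big(\frac{A'}A-\frac{B'}B\Big).
\]
For any locally Lipschitz function~$r$ on~$J$, put
\begin{equation}\label{Eq ansatz}
 \Phi:=w\,(e_-+re_+),\qquad w(x):=\exp\Big(-i\int_{x_0}^x(p+k+\gamma r)\,\dd y\Big).
\end{equation}
The $e_-$-component of $L\Phi$ is $-iw'+(p+k+\gamma r)w=0$. The $e_+$-component is $-i(rw)'+(p-k)rw+\gamma w$. Therefore
\begin{equation}\label{Eq Riccati}
 L\Phi=E(r)\,w\,e_+,\qquad E(r):=-ir'-2kr+\gamma(1-r^2).
\end{equation}
The dominant term of $E(r)$ is $-2kr$, so we correct~$r$ by the current error divided by~$2k$:
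\begin{equation}\label{Eq iteration}
 r_0:=0,\qquad r_{j+1}:=r_j+\frac{E_j}{2k},\qquad E_j:=E(r_j).
\end{equation}
Substitution in~\eqref{Eq Riccati} yields
\begin{equation}\label{Eq error}
 E_0=\gamma,\qquad E_{j+1}=-i\Big(\frac{E_j}{2k}\Big)'-\gamma\,(r_j+r_{j+1})\frac{E_j}{2k}.
\end{equation}

The size of~$w$ is governed by $\Im k$, which we shall compute as follows.

\begin{lemma}\label{Lem k}
The function $\Re k$ has the sign of $\Re A$, and
\[
 \Im k=\frac{\Im(AB)}{2\Re k},\qquad 4\Re A\,\Re B\leq(2\Re k)^2\leq|A+\overline B|^2.
\]
\end{lemma}
\begin{proof}
If $\Re A>0$, then $\arg k=\frac12(\arg A+\arg B)\in(-\frac\pi2,\frac\pi2)$. Changing the signs of both $A$ and~$B$ changes the sign of~$k$. From $k^2=AB$ we get the formula for $\Im k$, as well as $(2\Re k)^2=2|AB|+2\Re(AB)$. Now use $2\Re(A\overline B)\leq2|AB|\leq|A|^2+|B|^2$.
\end{proof}

\subsection{Size of the remainder}
Given a function $f:J\to(0,+\infty)$, we measure derivatives by
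\[
 [g]_n(x):=\max_{0\leq\ell\leq n}\frac{|g^{(\ell)}(x)|}{f(x)^\ell}.
\]
This is a pointwise quantity, and~$f$ is never differentiated. The Leibniz rule and the definition give
\begin{equation}\label{Eq rules}
 [gh]_n\leq2^n[g]_n[h]_n,\qquad [g]_{n+1}=\max\big\{|g|,f^{-1}[g']_n\big\}.
\end{equation}
We assume that, on~$J$ and for some number $\Lambda>0$,
\begin{equation}\label{Eq H}
 |A|\approx|B|\gtrsim\Lambda\gtrsim f,\qquad [A]_{N+1}\lesssim|A|,\qquad [B]_{N+1}\lesssim|B|,\qquad [q]_N\lesssim f.
\end{equation}
Here $J$, $x_0$, $f$ and~$\Lambda$ may depend on~$\lambda$. The constants in the rest of this section depend only on~$N$ and on those in~\eqref{Eq H}. Note that
\[
 \Gamma:=[q]_N+\frac{[A']_N}{|A|}+\frac{[B']_N}{|B|}\lesssim f.
\]

\begin{lemma}\label{Lem iteration}
Assume \eqref{Eq H0} and~\eqref{Eq H}. Then $[1/k]_N\lesssim1/\Lambda$ and, for $0\leq j\leq N$,
\[
 [r_j]_{N+1-j}\lesssim\frac f\Lambda,\qquad [E_j]_{N-j}\lesssim\Gamma\Big(\frac f\Lambda\Big)^j.
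\]
\end{lemma}
\begin{proof}
For each real~$a$ and each continuous branch of the power, $[A^a]_n\lesssim|A|^a$ when $n\leq N+1$, with a constant depending also on~$a$. This follows by induction on~$n$, for all~$a$ at once, because \eqref{Eq rules} and $(A^a)'=aA'A^{a-1}$ give $[A^a]_{n+1}\lesssim|A|^a+[A]_{n+1}[A^{a-1}]_n$. The same holds for~$B$. The exponents $a=-\frac12$ and $a=-1$ yield $[1/k]_N\lesssim1/\Lambda$ and $[\gamma]_N\lesssim\Gamma$. This settles the case $j=0$.

If the claim holds for some $j<N$, then
\[
 \Big[\frac{E_j}{2k}\Big]_{N-j}\lesssim\frac\Gamma\Lambda\Big(\frac f\Lambda\Big)^j\lesssim\frac f\Lambda,
\]
which gives the bound for~$r_{j+1}$. In~\eqref{Eq error}, the derivative costs a factor~$f$ by~\eqref{Eq rules}. So does the multiplication, since $[\gamma(r_j+r_{j+1})]_{N-j}\lesssim\Gamma f/\Lambda\lesssim f$. This gives the bound for~$E_{j+1}$. Each step uses one derivative, so $r_j\in W^{N+1-j,\infty}_{\mathrm{loc}}(J)$ and all the derivatives taken exist.
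\end{proof}

\begin{proposition}\label{Prop}
Assume \eqref{Eq H0} and~\eqref{Eq H}. Let $\xi\in C^\infty(\R)$ vanish outside~$J$, let $\Phi$ and~$w$ be given by~\eqref{Eq ansatz} with $r=r_N$, and set $\Psi_{\lambda,N}:=\xi\Phi$, extended by zero. Then $\Psi_{\lambda,N}$ is locally Lipschitz and, on~$J$,
\begin{gather}
 |\Psi_{\lambda,N}|\approx|\xi w|,\qquad
 |(H_V-\lambda)\Psi_{\lambda,N}|\lesssim|\xi'w|+\Gamma\Big(\frac f\Lambda\Big)^N|\xi w|,\label{Eq residual}\\
 \ln|w(x)|=\int_{x_0}^x\Big(\Im k+\frac{\cU}2+\cO\Big(\frac{f^2}\Lambda\Big)\Big)\dd y.\label{Eq modulus}
\end{gather}
\end{proposition}
\begin{proof}
As $|t|\approx1$ and $|r|\lesssim1$, we have $|e_+|\approx1$ and $|e_-+re_+|^2\approx|1+r|^2+|1-r|^2\approx1$. So \eqref{Eq residual} follows from \eqref{Eq commutator}, \eqref{Eq Riccati} and Lemma~\ref{Lem iteration}. The same lemma gives $|\gamma r|\lesssim f^2/\Lambda$, whence~\eqref{Eq modulus}.
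\end{proof}

\section{Pseudomodes for \texorpdfstring{$\lambda\to\pm\infty$}{large real pseudoeigenvalues}}\label{Sec real}

\subsection{Shapes of the potentials}
The hypothesis is that of \cite[Sec.~3.1]{KN}.

\begin{assumption}\label{Ass real}
For an integer $N\geq0$, let $V_{11},V_{22}\in W^{N+1,\infty}_{\mathrm{loc}}(\R)$ and $V_{12},V_{21}\in W^{N,\infty}_{\mathrm{loc}}(\R)$. There are numbers $a_\pm>0$, $\mu_\pm\in(0,1]$, $\eps_\pm\in(0,\mu_\pm/2)$ and positive continuous functions $f_\pm$ on $I^\pm:=\{x:\pm x>a_\pm\}$ such that, on~$I^\pm$,
\begin{gather}
 \pm F'\gtrsim1,\qquad |F'|\geq\mu_\pm\big(|\Im V_{11}|+|\Im V_{22}|\big),\qquad \int_0^x\cU\,\dd y\leq2\eps_\pm F(x),\label{Eq A1}\\
 f_\pm\lesssim F,\qquad |V_{ii}^{(n)}|\lesssim f_\pm^n|V_{ii}|,\qquad |q^{(n-1)}|\lesssim f_\pm^n\qquad(i=1,2,\ 1\leq n\leq N+1).\label{Eq A2}
\end{gather}
\end{assumption}

In particular, on $I^\pm$ the function~$F$ is positive and increases with~$|x|$, and $F(x)\gtrsim|x|$ for large~$|x|$. We set $f:=f_\pm$ on~$I^\pm$ and $f:=1$ on $I^0:=[-a_-,a_+]$. In this section $\lambda$ is real and $|\lambda|$ is sufficiently large.

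\subsection{Shapes of the cut-offs}
We keep the parameters of~\cite{KN}. Fix $\eps_1\in(0,1)$, and fix $\eta>0$ so small that
\[
 \theta_\pm:=\frac{\mu_\pm-\eta}{\sqrt{\eta^2+(2+2\eta)^2}}>\eps_\pm.
\]
With $\inf\emptyset:=+\infty$, let $\delta^\pm_\lambda:=\inf\{x>a_\pm: g(\pm x)=|\lambda|\}$, where
\[
 g:=\max\Big\{\frac{|\Re V_{11}+m|}\eta,\ \frac{|\Re V_{22}-m|}\eta,\ \frac{|\Im(V_{11}-V_{22})|}\eta,\ f^{\frac2{1-\eps_1}}\Big\}.
\]
The function~$g$ is continuous on~$I^\pm$ and bounded on bounded sets. Hence $\delta^\pm_\lambda\to+\infty$, and $g\leq|\lambda|$ on $J_\lambda:=\{x\in\R:-\delta^-_\lambda\leq x\leq\delta^+_\lambda\}$. In other words, on~$J_\lambda$,
\begin{equation}\label{Eq on J}
 \max\big\{|\Re A-\lambda|,\,|\Re B-\lambda|,\,|\Im(A-B)|\big\}\leq\eta|\lambda|,\qquad f^2\leq|\lambda|^{1-\eps_1}.
\end{equation}
Choose a smooth $\xi:\R\to[0,1]$ with $|\xi'|\lesssim1$ which vanishes outside~$J_\lambda$ and equals one on $(-\delta^-_\lambda+1,\delta^+_\lambda-1)$.

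\subsection{Auxiliary steps}
By~\eqref{Eq on J}, $\Re A$ and $\Re B$ have the sign of~$\lambda$, while $|A|,|B|\geq(1-\eta)|\lambda|$ and $|A-B|\leq3\eta|\lambda|$. Thus $|A|\approx|B|$, $|V_{11}|\lesssim|A|$ and $|V_{22}|\lesssim|B|$. The derivatives in~\eqref{Eq H} are controlled by~\eqref{Eq A2} on~$I^\pm$ and are bounded on~$I^0$. So Proposition~\ref{Prop} applies with $J=J_\lambda$, $x_0=0$ and $\Lambda=|\lambda|$.

\begin{lemma}\label{Lem decay}
Let $0<2c<\min_\pm(\theta_\pm-\eps_\pm)$. Then $|w|\approx1$ on~$I^0$ and $|w|\lesssim e^{-2cF}$ on~$J_\lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem k} and~\eqref{Eq on J},
\[
 -\Im k=\frac{\frac{\Re B}\lambda\Im V_{11}+\frac{\Re A}\lambda\Im V_{22}}{2\Re k/\lambda},\qquad
 2(1-\eta)\leq\frac{2\Re k}\lambda\leq\sqrt{\eta^2+(2+2\eta)^2}.
\]
On~$I^0$ the integrand in~\eqref{Eq modulus} is therefore bounded, which proves both claims there. The numerator above differs from~$F'$ by at most $\eta(|\Im V_{11}|+|\Im V_{22}|)$. On $I^\pm\cap J_\lambda$, condition~\eqref{Eq A1} thus gives $\mp\Im k\geq\theta_\pm|F'|$, and also $f^2/|\lambda|\leq|\lambda|^{-\eps_1}=o(1)|F'|$. Inserting this and the bound on $\int_0^x\cU$ in~\eqref{Eq modulus}, we obtain $\ln|w|\leq-(\theta_\pm-\eps_\pm-o(1))F+\cO(1)$ on $I^\pm\cap J_\lambda$.
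\end{proof}

\subsection{Main result}
\begin{theorem}\label{Thm real}
Let Assumption~\ref{Ass real} hold, let~$c$ be as in Lemma~\ref{Lem decay}, and put
\[
 \kappa(\lambda):=e^{-cF(\delta^+_\lambda-1)}+e^{-cF(-\delta^-_\lambda+1)},
\]
where a term with $\delta^\pm_\lambda=+\infty$ is zero. Then, as $\lambda\to\pm\infty$, we have $\Psi_{\lambda,N}\in\Dom(H_V)\setminus\{0\}$, $\kappa(\lambda)=o(1)$ and
\begin{equation}\label{Eq main}
 \frac{\|(H_V-\lambda)\Psi_{\lambda,N}\|}{\|\Psi_{\lambda,N}\|}\lesssim\kappa(\lambda)+|\lambda|^{-N}.
\end{equation}
If $V_{12}=V_{21}$, the term $|\lambda|^{-N}$ can be replaced by
\begin{equation}\label{Eq symmetric}
 |\lambda|^{-N-1}+|\lambda|^{-N}\sup_{J_\lambda\setminus I^0}\frac{f^{N+1}e^{-cF}\max\{|V_{11}|,|V_{22}|\}}{|\lambda+m-V_{22}|}.
\end{equation}
\end{theorem}
\begin{proof}
The growth of~$F$ gives $\kappa(\lambda)=o(1)$ and $e^{-cF}\in L^2(\R)$. By Lemma~\ref{Lem decay}, $\|\xi w\|\approx1$ and $\|\xi'w\|\lesssim\kappa(\lambda)$. Hence \eqref{Eq residual} yields $\|\Psi_{\lambda,N}\|\approx1$ and
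\[
 \|(H_V-\lambda)\Psi_{\lambda,N}\|\lesssim\kappa(\lambda)+|\lambda|^{-N}\,\big\|\Gamma f^Ne^{-cF}\big\|_{L^\infty(J_\lambda)}\,\|e^{-cF}\|.
\]
Now $\Gamma\lesssim f$, and $f^{N+1}e^{-cF}$ is bounded on~$\R$ because $f_\pm\lesssim F$. This proves \eqref{Eq main} and that $\Psi_{\lambda,N}\in\Dom(H_V)$. If $q=0$, then $\Gamma\lesssim1/|\lambda|$ on~$I^0$ and, by~\eqref{Eq A2}, $\Gamma\lesssim f\max\{|V_{11}|,|V_{22}|\}/|B|$ on $J_\lambda\setminus I^0$. This proves~\eqref{Eq symmetric}.
\end{proof}

\begin{remark}
Let us check that every rate of \cite[Thms.~3.10 and~3.11]{KN} is covered.
\begin{enumerate}[i)]
\item The cut-off errors there are $\cO(\exp(-d_1F(\pm d_2\delta^\pm_\lambda)))$ with some $d_1,d_2>0$. Here one can take $d_1=c$ and any $d_2\in(0,1)$.
\item The remaining error in \cite[Thm.~3.10]{KN} is $\cO(\lambda^{-N})$ for bounded~$f_\pm$, and otherwise $\cO(\lambda^{1-(1+\eps_1)(N+1)/2})$. The bound~\eqref{Eq main} has the first, better, rate in both cases.
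\item The supremum in \cite[Thm.~3.11\,i)]{KN} is the one in~\eqref{Eq symmetric} without the factor $e^{-cF}\leq1$. On a half-line where $f_\pm$ is unbounded, \eqref{Eq symmetric} is still $\cO(|\lambda|^{-N})$. On a half-line where $V_{11}$ and $V_{22}$ are bounded, it is $\cO(|\lambda|^{-N-1})$, the better of the two rates in \cite[Thm.~3.11\,ii)]{KN}.
\item The case of the opposite sign of~$F$ in \cite[Rem.~3.12]{KN} reduces to the present one by the unitary map $\Psi(x)\mapsto\sigma_3\Psi(-x)$.
\end{enumerate}
\end{remark}

\subsection{Application}
\begin{example}
The superexponential potential $V=\operatorname{diag}(ie^{\sinh x},-ie^{-\sinh x})$ of \cite[Ex.~3]{KN} satisfies Assumption~\ref{Ass real} for every~$N$, with $f_\pm=\cosh x$. Here $\delta^\pm_\lambda=\delta$ solves $2\cosh(\sinh\delta)=\eta|\lambda|$, so $\sinh(\delta-2)\gtrsim\ln|\lambda|$. Hence $F(\pm(\delta-1))\geq2\sinh(\sinh(\delta-2))$ exceeds a positive power of~$|\lambda|$, and the quotient in~\eqref{Eq main} is $\cO(|\lambda|^{-N})$.
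\end{example}

\section{Pseudomodes for large complex pseudoeigenvalues}\label{Sec complex}
Now $\lambda=\alpha+i\beta$, where $\beta\to+\infty$ and $\alpha\in\R$ depends on~$\beta$.

\subsection{Shapes of the potentials}
The hypothesis is that of \cite[Sec.~4.1]{KN}.

\begin{assumption}\label{Ass complex}
For an integer $N\geq1$, let $V_{11},V_{22}\in W^{N+1,2}_{\mathrm{loc}}(0,+\infty)$ and $V_{12},V_{21}\in W^{N,2}_{\mathrm{loc}}(0,+\infty)$, with $\Im V_{11}=\Im V_{22}=:\cV$. There are $\nu\geq-1$ and $\eps_1>0$ such that, as $x\to+\infty$,
\begin{gather}
 \cV\to+\infty,\qquad \cV'\gtrsim\cV^{\frac12}x^{\frac32\nu+\eps_1},\qquad |\cV''|\lesssim x^\nu\cV',\qquad \cU=o(x^{-\nu}\cV'),\label{Eq B1}\\
 |V_{ii}^{(n)}|\lesssim x^{n\nu}|V_{ii}|,\qquad |q^{(n-1)}|\lesssim x^{n\nu}\qquad(i=1,2,\ 1\leq n\leq N+1).\label{Eq B2}
\end{gather}
\end{assumption}

The function~$\cV$ is eventually increasing, so for large~$\beta$ the equation $\cV(x_\beta)=\beta$ has exactly one large solution, and $x_\beta\to+\infty$. We set
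\[
 \delta_\beta:=\tfrac12x_\beta^{-\nu},\qquad J_\beta:=[x_\beta-\delta_\beta,x_\beta+\delta_\beta],\qquad G(x):=\int_{x_\beta}^x(\cV(y)-\beta)\,\dd y.
\]
Choose a smooth $\xi:\R\to[0,1]$ with $|\xi'|\lesssim1/\delta_\beta$ which vanishes outside~$J_\beta$ and equals one for $|x-x_\beta|\leq\delta_\beta/2$.

\subsection{Main result}
\begin{theorem}\label{Thm complex}
Let Assumption~\ref{Ass complex} hold and suppose that, for large~$\beta$,
\begin{equation}\label{Eq alpha}
 \Re A\,\Re B>0\ \text{ and }\ |\Re A|\approx|\Re B|\approx|\alpha|\ \text{ on }J_\beta,\qquad (\beta x_\beta^\nu)^{\frac12}\lesssim|\alpha|.
\end{equation}
Let $\Psi_{\lambda,N}$ be as in Proposition~\ref{Prop}, with $J=J_\beta$ and $x_0=x_\beta$. There is $C>0$ such that, for every $c\in(0,1)$ and all sufficiently large~$\beta$, we have $\Psi_{\lambda,N}\in\Dom(H_V)\setminus\{0\}$ and
\begin{equation}\label{Eq main C}
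 \frac{\|(H_V-\lambda)\Psi_{\lambda,N}\|}{\|\Psi_{\lambda,N}\|}\leq\kappa(\beta,c)+C\,\frac{x_\beta^{(N+1)\nu}}{|\alpha|^N}\Big(1+\frac\beta{|\alpha|}\Big)^{N+1},
\end{equation}
where $\kappa(\beta,c):=e^{-cG(x_\beta-\delta_\beta/2)}+e^{-cG(x_\beta+\delta_\beta/2)}=o(1)$.
\end{theorem}

The expression multiplied by~$C$ is the first of the $N$ positive summands of the remainder $\sigma^{(N)}(\beta)$ in \cite[Thm.~4.2]{KN}. A constant is implicit there too, since the proof in~\cite{KN} bounds the remainder only in the sense of~$\lesssim$.

\subsection{Intermediate step}
Put $f:=x_\beta^\nu(1+\beta/|\alpha|)$, which is constant in~$x$, and $M:=\cV'(x_\beta)\delta_\beta^2$.

\begin{lemma}\label{Lem scales}
Under the hypotheses of Theorem~\ref{Thm complex}, on~$J_\beta$ we have $x\approx x_\beta$, $\cV'\approx M/\delta_\beta^2$ and $G\approx M(x-x_\beta)^2/\delta_\beta^2$. Moreover,
\begin{equation}\label{Eq chain}
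 \frac1{\delta_\beta}\lesssim f\lesssim(\beta x_\beta^\nu)^{\frac12}\lesssim x_\beta^{-\eps_1}\frac M{\delta_\beta},
\end{equation}
and in particular $M\gtrsim x_\beta^{\eps_1}\to+\infty$.
\end{lemma}
\begin{proof}
Since $\nu\geq-1$, we have $\delta_\beta\leq x_\beta/2$, so $x\approx x_\beta$ on~$J_\beta$. Then $|(\ln\cV')'|\lesssim1/\delta_\beta$ by~\eqref{Eq B1}, whence $\cV'\approx\cV'(x_\beta)$. Two integrations give the estimate of~$G$.

Next, $x_\beta^\nu\lesssim\beta$. This is clear if $\nu\leq0$, and follows by integrating $(\cV^{1/2})'\gtrsim x^{3\nu/2}$ if $\nu>0$. Together with the last condition in~\eqref{Eq alpha}, it bounds both terms of $f=x_\beta^\nu+\beta x_\beta^\nu/|\alpha|$ by a multiple of $(\beta x_\beta^\nu)^{1/2}$. The first inequality in~\eqref{Eq chain} holds because $1/\delta_\beta=2x_\beta^\nu$. The last one is the lower bound for $\cV'(x_\beta)$ in~\eqref{Eq B1}.
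\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{Thm complex}]
On~$J_\beta$ we have $\Im A=\Im B=\beta-\cV$. So \eqref{Eq alpha} and~\eqref{Eq chain} give $|A|\approx|B|\gtrsim|\alpha|\gtrsim f$. Also $|V_{11}|\leq|A|+|\lambda|+m\lesssim(1+\beta/|\alpha|)|A|$, and likewise for $V_{22}$ and~$B$. The entries of~$V$ are continuous, so \eqref{Eq B2} implies the regularity in~\eqref{Eq H0} and the remaining bounds in~\eqref{Eq H}. Proposition~\ref{Prop} thus applies with $\Lambda=|\alpha|$. It shows that $\Psi_{\lambda,N}\in\Dom(H_V)\setminus\{0\}$ and
\begin{equation}\label{Eq two terms}
 \frac{\|(H_V-\lambda)\Psi_{\lambda,N}\|}{\|\Psi_{\lambda,N}\|}\leq C\frac{\|\xi'w\|}{\|\xi w\|}+C\frac{f^{N+1}}{|\alpha|^N}.
\end{equation}
The last term is the one in~\eqref{Eq main C}.

By Lemma~\ref{Lem k},
\[
 -\Im k=(\cV-\beta)\,\frac{\Re A+\Re B}{2\Re k}.
\]
The fraction is at least one, because $A+\overline B=\Re A+\Re B$. It is at most a constant~$C_1$ by~\eqref{Eq alpha}. By \eqref{Eq B1} and Lemma~\ref{Lem scales}, both $\cU$ and $f^2/|\alpha|\lesssim f$ are $o(M/\delta_\beta)$ on~$J_\beta$. So \eqref{Eq modulus} gives
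\[
 -C_1G-o(M)\leq\ln|w|\leq-G+o(M)\qquad\text{on }J_\beta.
\]
On the support of~$\xi'$ we have $G\geq G_*:=\min_\pm G(x_\beta\pm\delta_\beta/2)\approx M$. For $|x-x_\beta|\leq\delta_\beta M^{-1/2}$ we have $\xi=1$ and $G\lesssim1$. Consequently,
\[
 \frac{\|\xi'w\|}{\|\xi w\|}\lesssim\frac{\delta_\beta^{-1/2}e^{-G_*+o(M)}}{\delta_\beta^{1/2}M^{-1/4}e^{-o(M)}}
 =2x_\beta^\nu M^{1/4}e^{-G_*+o(M)}\leq e^{-(1-o(1))G_*},
\]
where we used $x_\beta^{\eps_1}\lesssim M$. Since $G_*\to+\infty$ and $c<1$, the first term in~\eqref{Eq two terms} is eventually at most $e^{-cG_*}$. Finally, $e^{-cG_*}\leq\kappa(\beta,c)\leq2e^{-cG_*}=o(1)$.
\end{proof}

\subsection{Application}
\begin{example}
Let $V=\operatorname{diag}(ix^\omega,ix^\omega)$ for $x>0$, with $\omega>1$. Assumption~\ref{Ass complex} holds with $\nu=-1$ and $\eps_1=1$, and $x_\beta=\beta^{1/\omega}$. The last term in~\eqref{Eq main C} is $\cO(\beta^{(N+1)(1-1/\omega)}|\alpha|^{-2N-1})$ for $|\alpha|\leq\beta$, and $\cO(\beta^{-N})$ otherwise. So the quotient tends to zero in the region
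\[
 |\alpha|\gtrsim\beta^{\frac{N+1}{2N+1}\frac{\omega-1}\omega+\eps},\qquad\eps>0,
\]
which is the region found in \cite[Ex.~5]{KN}.
\end{example}

\appendix
\section{The WKB pseudomodes}\label{App}
Nothing above depends on this appendix. It shows that the bounds of Theorems~\ref{Thm real} and~\ref{Thm complex} also hold for the particular functions chosen in~\cite{KN}. Assume \eqref{Eq H0} and~\eqref{Eq H}, and, as in~\cite{KN}, that $q=0$ if $N=0$. In our notation, the functions of \cite[Sec.~2.1]{KN} are
\[
 \widetilde\Psi:=\widetilde w\begin{pmatrix}\xi\\ i(P'\xi-\xi')/B\end{pmatrix},\qquad
 \widetilde w:=\exp\Big(-\int_{x_0}^x(iV_{21}+P')\,\dd y\Big),\qquad P':=\sum_{j=-1}^{N-1}\varphi_j,
\]
where $\varphi_{-1}:=ik$ and, with $b:=-2iq-B'/B$,
\[
 2ik\,\varphi_{j+1}:=\varphi_j'+b\varphi_j-\sum_{\ell=0}^j\varphi_\ell\varphi_{j-\ell}\qquad(-1\leq j\leq N-1).
\]
Differentiation shows that the second component of $(H_V-\lambda)\widetilde\Psi$ vanishes and that the first equals $\big(-\xi''+(2P'-b)\xi'+R\xi\big)\widetilde w/B$. Here, on summing the recursion,
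\[
 R:=P''+bP'-(P')^2-k^2=2ik\,\varphi_N-\sum_{\substack{0\leq j,\ell\leq N-1\\ j+\ell\geq N}}\varphi_j\varphi_\ell.
\]
We have $\varphi_0=-i\gamma$ and $[b]_N\lesssim f$. Using \eqref{Eq rules}, $[1/k]_N\lesssim1/\Lambda$ and $[\gamma]_N\lesssim\Gamma\lesssim f$, induction gives $[\varphi_j]_{N-j}\lesssim\Gamma(f/\Lambda)^j$ for $0\leq j\leq N$. Hence $|R/B|\lesssim\Gamma(f/\Lambda)^N$ and $|P'|+|b|\lesssim|B|$, so that
\[
 |\xi\widetilde w|\leq|\widetilde\Psi|\lesssim\Big(|\xi|+\frac{|\xi'|}\Lambda\Big)|\widetilde w|,\qquad
 |(H_V-\lambda)\widetilde\Psi|\lesssim\Big(|\xi'|+\frac{|\xi''|}\Lambda\Big)|\widetilde w|+\Gamma\Big(\frac f\Lambda\Big)^N|\xi\widetilde w|.
\]
Moreover, $\widetilde w'/\widetilde w=-i(p+k)-t'/t+\cO(f^2/\Lambda)$, the last two terms being absent if $N=0$. Since $|t|\approx1$, formula~\eqref{Eq modulus} holds for~$\widetilde w$ up to a bounded summand.

It remains to account for~$\xi''$ and for the cut-offs used in~\cite{KN}. For real~$\lambda$, these vary only within distance $1/\delta^\pm_\lambda$ of $\pm\delta^\pm_\lambda$, where $|\xi'|+|\xi''|\lesssim(\delta^\pm_\lambda)^2\lesssim e^{cF}$. By Lemma~\ref{Lem decay}, the cut-off error is still $\cO(\kappa(\lambda))$. For complex~$\lambda$, we have $|\xi''|/|\alpha|\lesssim\delta_\beta^{-2}/|\alpha|\lesssim1/\delta_\beta$ by \eqref{Eq alpha} and~\eqref{Eq chain}, which is the bound used for~$\xi'$. The proofs of both theorems therefore apply to~$\widetilde\Psi$.

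\end{document}
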